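\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ddt}{\tfrac{d}{dt}}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Couette flow without resistivity]{Global Sobolev Stability of 2D MHD Couette Flow in a Transverse Field, Uniformly Down to Zero Resistivity}
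\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous 2D magnetohydrodynamics (MHD) equations near Couette flow and a uniform magnetic field that is not parallel to the flow. We prove global stability for Sobolev perturbations of a size independent of the resistivity $\kappa\in[0,1]$. This includes the non-resistive case $\kappa=0$. The velocity exhibits inviscid damping, and the magnetic perturbation grows at most linearly. For suitable data this growth is attained until times of order $\kappa^{-1/3}$. If $\kappa=0$ it continues forever and the mean shear is permanently reduced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An incompressible conducting fluid with velocity $V$, magnetic field $B$ and pressure $\Pi$ obeys
\begin{equation}\label{MHD}
\begin{split}
\p_tV+V\cdot\nabla V+\nabla\Pi&=\nu\Delta V+B\cdot\nabla B,\\
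\p_tB+V\cdot\nabla B&=\kappa\Delta B+B\cdot\nabla V,\\
\dive V=\dive B&=0,\qquad X=(X_1,X_2)\in\T\times\R .
\end{split}
\end{equation}
Here $\nu>0$ is the viscosity and $\kappa\ge0$ the resistivity. The solutions consisting of Couette flow and a spatially uniform field are
\[
V_s=X_2e_1,\qquad B_s=(\alpha_1+\alpha_2t,\ \alpha_2).
\]
If $\alpha_2=0$, the field is parallel to the flow and stationary. For every other direction the field lines cross the flow, which tilts and stretches them. We call such a field \emph{transverse}.

Without a magnetic field, inviscid Couette flow is stable in Gevrey classes \cite{BM}, and high regularity is needed \cite{DM}. With viscosity, Gevrey perturbations may have a size independent of $\nu$ \cite{BMV}, and Sobolev perturbations may have size $\nu^{1/3}$ \cite{MZ}. Without a shear flow, a background field yields global small solutions of \eqref{MHD} even for $\kappa=0$; see \cite{LXZ,RWXZ,CHZ}.

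Stability thresholds for MHD Couette flow begin with Liss \cite{Liss} in three dimensions; for two dimensions see \cite{Dolce,Kn1,WZ}. Our starting point is the work of Knobel \cite{Kn1} on parallel fields with $0<\kappa\le\nu$. For $\kappa\lesssim\nu^3$ it proves stability for data of size $\nu^{-11/12}\kappa^{5/6}$, with norm inflation by at most $\nu\kappa^{-1/3}$. It singles out $\kappa=0<\nu$ as a difficult open case, because the magnetic perturbation then grows and nothing dissipates it. Later, Knobel \cite{Kn3} reached the size $\min(\nu,\kappa)^{1/3}$, up to a logarithm. His result covers parallel fields for $\nu^3\le\kappa\le\nu^{1/3}$, and all small $\nu,\kappa>0$ when the background, taken there to be constant in time, has a vertical component. Wu, Yu and Zhu \cite{WYZ} removed the logarithm for sufficiently strong parallel fields.

All of these thresholds vanish as $\kappa\downarrow0$. At $\kappa=0$, Dolce, Knobel and Zillinger \cite{DKZ} control perturbations of size $\eps$ of a parallel field up to times $\eps^{-1/2}$ in Sobolev spaces and $\eps^{-2/3}$ in Gevrey spaces. For the ideal equations see \cite{Kn2}. We are not aware of a global result near Couette flow for $\kappa=0<\nu$, or of a threshold that survives the limit $\kappa\downarrow0$.

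This article proves both for every transverse field. Let
\[
v=V-V_s,\qquad b=B-B_s=\nabla^\perp\phi,\qquad \nabla^\perp=(\nabla_2,-\nabla_1),
\]
where $\nabla_i=\p_{X_i}$. We write $\av f$ for the average in $X_1$, $f^\circ=f-\av f$, and $U=\av{V_1}$.

\begin{thm}\label{thm:main}
Let $\nu>0$, $\alpha_1\in\R$, $\alpha_2\ne0$, and let $N\ge60$ be an integer. There are $\eps_0,C>0$, depending only on these parameters, with the following property. For every $\kappa\in[0,1]$ and all data with $\dive v_{in}=0$ and
\[
\|v_{in}\|_{H^N}+\|\phi_{in}\|_{H^{N+1}}=\eps\le\eps_0,
\]
the system \eqref{MHD} has a unique global solution with $(v,b)\in C([0,\infty);H^N)$. For all $t\ge0$, with all norms taken in $L^2\cap L^\infty$,
\begin{align}
\|\nabla v\|+(1+t)\|v_1^\circ\|+(1+t)^2\|v_2\|+(1+t)^{-1}\|b\|&\le C\eps,\label{main1}\\
(1+t)^{-1}\|b_1^\circ\|+\|b_2\|&\le C\eps\,(1+\kappa t^3)^{-1}.\label{main2}
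\end{align}
The mean shear rate $\nabla_2U$ converges uniformly as $t\to\infty$. Its limit is $1$ if $\kappa>0$. If $\kappa=0$, then $\av{B_2^2}$ converges to a function $\beta_\infty\ge\alpha_2^2$, and the limit is $\alpha_2^2/\beta_\infty$.
\end{thm}

The growth permitted by \eqref{main2} does occur.

\begin{thm}\label{thm:growth}
In the setting of Theorem \ref{thm:main}, for each $c_0>0$ there are $c,\sigma,t_1>0$, independent of $\kappa$, such that the following holds. If $0<\eps\le\sigma$ and
\[
\|b_{2,in}\|_{L^2}\ge c_0\eps,\qquad \|B_s(0)\cdot\nabla(v,b)_{in}\|_{L^2}\le\sigma\eps,
\]
then
\[
\|b_1^\circ(t)\|_{L^2}\ge c\,\eps t,\qquad\|\nabla b(t)\|_{L^2}\ge c\,\eps t^2\qquad\text{for }t_1\le t\le c\kappa^{-1/3}.
\]
If $\kappa=0$, this holds for all $t\ge t_1$, and the limiting shear rate is not identically $1$.
\end{thm}

An example is $v_{in}=0$ with $\phi_{in}$ a small multiple of $\chi(X_2/R)\cos(X_1-\frac{\alpha_1}{\alpha_2}X_2)$, where $\chi$ is a bump function and $R$ is large.

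The proof is an energy method. Its main difficulties and ideas are these.
\begin{itemize}
\item The Lorentz force grows in time and cannot be treated perturbatively in the usual moving frame. We take the magnetic potential as a coordinate. The result is an unaveraged version of the coordinates of \cite{BM,BMV}; for other uses of the field lines and the potential see \cite{LXZ,LXY}. In these coordinates the magnetic tension is linear, and the physical gradient is a small perturbation of the sheared gradient for all times.
\item A transverse field damps magnetic modes near their critical time at a rate of order one, even if $\kappa=0$. This suppresses the echoes which require Gevrey regularity in \cite{DKZ}. We extract the damping with cross terms in the manner of Shizuta and Kawashima \cite{SK}.
\item The averaged velocity gains nothing from the shear. Two interactions involving it cannot be bounded by the dissipation. We remove them by cubic corrections of the energy, that is, by normal forms \cite{Sha}.
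\item The mean flow is forced by a Maxwell stress of size $\eps^2t$. We identify the shear rate which balances this stress and show that the deviation from it solves a damped wave equation with integrable errors.
\end{itemize}
We add some comments on the scope of the results.
\begin{itemize}
\item In the terminology of \cite{Kn1}, the threshold exponent of $\kappa$ is zero. The two theorems also show that $\kappa^{-1/3}$ is the exact order of the nonlinear norm inflation of $b^\circ$.
\item Parallel fields are not covered. The constants degenerate as $\alpha_2\to0$ or $\nu\to0$, and we do not track these dependences.
\item The value $N=60$ is chosen to make one interpolation convenient.
\end{itemize}
The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:lin} describes the linear mechanism behind our weights.
\item Section \ref{sec:NL} proves Theorem \ref{thm:main}, and Section \ref{sec:growth} proves Theorem \ref{thm:growth}.
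\item The appendices contain the weighted product estimates and the local theory.
\end{itemize}

\subsection*{Notations and Conventions}
Replacing $B$ by $-B$ and shifting time, we assume from now on that $B_s=\alpha(t,1)$ with $\alpha>0$. The initial time is then $t_{in}=\alpha_1/\alpha_2$. Constants in $\lesssim$ may depend on $\nu,\alpha,t_{in},N$, but never on $\kappa$, $t$ or the size of the solution.

In the coordinates $(x,y)\in\T\times\R$ introduced below, $\|\cdot\|_j$ and $(\cdot,\cdot)_j$ are the norm and inner product of $H^j(dx\,dy)$. We omit the index $0$, and $|\cdot|_\infty$ is the supremum norm. The symbol $O_j(r)$ denotes a function with $\|\cdot\|_j\lesssim r$. We put
\[
\p=(\p_x,\p_y),\qquad\p_y^t=\p_y-t\p_x,\qquad\nabla_t=(\p_x,\p_y^t),\qquad\Delta_t=\nabla_t\cdot\nabla_t,
\]
and $\{f,g\}=\p_xf\p_yg-\p_yf\p_xg$. The average in $x$ is $\bar f$, and $f_{\neq}=f-\bar f$. The symbols $\nabla,\dive,\Delta$ always refer to $X$.

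\subsection*{The adapted unknowns}
The potential $\Phi=\alpha(tX_2-X_1)+\phi$ of $B$ solves $D\Phi=\kappa\Delta\Phi$, where $D$ is the material derivative along $V$. For $t\ge1$ define
\[
x=-\frac\Phi\alpha,\qquad y=\frac{X_1-x}t=X_2+\frac{\phi}{\alpha t},\qquad
w=\frac{V-ye_1}{\alpha t},\qquad\gamma=\frac b{\alpha t},\qquad q=\frac\Pi{\alpha t},
\]
and
\[
m=1+\gamma_1,\qquad\rho=1/m,\qquad J=\Delta y=\nabla_2\gamma_1-\nabla_1\gamma_2 .
\]
Then $\nabla y=(-\gamma_2,m)$. As long as $|\gamma|_\infty\le\frac12$, the pair $(x,y)$ is a global coordinate system, and $dX=\rho\,dx\,dy$. We have $Dx=-\kappa tJ$ and $Dy=\alpha w_1+\kappa J$. Hence
\begin{equation}\label{ops}
\nabla_1=\p_x-\gamma_2\p_y^t,\quad\nabla_2=m\p_y^t,\quad B\cdot\nabla=\alpha m\p_y,\quad D=\p_t+\alpha w_1\p_y+\kappa J\p_y^t .
\end{equation}
With $\cC=\left(\begin{smallmatrix}\rho&-\rho\gamma_2\\0&1\end{smallmatrix}\right)$ and $\cA=m\,\cC^T\cC$ this gives
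\[
\rho\nabla=\cC\nabla_t,\qquad\rho\dive F=\nabla_t\cdot\cC^TF,\qquad\rho\Delta=\nabla_t\cdot\cA\nabla_t,\qquad\rho J=\nabla_t\cdot((\cA-I)e_2).
\]
Inserting $V=ye_1+\alpha tw$ and $B=B_s+\alpha t\gamma$ into \eqref{MHD}, we obtain
\begin{align}
\rho\,(Dw+\tfrac1tLw)&=\cF:=\alpha\p_y\gamma-\cC\nabla_tq+\nabla_t\cdot\cG,\label{eq:w}\\
D\gamma+\tfrac1t\gamma_2e_2&=\alpha m\p_yw+\kappa\Delta\gamma,\label{eq:g}\\
\dive w=\tfrac1{\alpha t}\gamma_2,&\qquad\dive\gamma=0,\label{eq:div}
\end{align}
where $L=\operatorname{diag}(2,1)$ and $\cG=\nu\cA\nabla_tw+\frac{\nu-\kappa}{\alpha t}(\cA-I)e_2\otimes e_1$. Incompressibility of $V$ becomes
\begin{equation}\label{eq:rho}
\p_t\rho+\alpha\p_y(\rho w_1)+\kappa\p_y^t(\rho J)=0,\qquad\text{so that}\qquad\ddt\int\rho f=\int\rho Df .
\end{equation}
Finally, let $z=X_2-y$. Applying \eqref{ops} to $X_2=y+z$ yields
\begin{equation}\label{eq:z}
\p_xz=\rho\gamma_2,\qquad\p_y^tz=-\rho\gamma_1 .
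\end{equation}

\section{The Linear Mechanism}\label{sec:lin}

This section is heuristic and is not used in the proofs. Linearize \eqref{MHD} in the frame $(X_1-tX_2,X_2)$, and let $(k,\eta)$ be the Fourier variables. With $p=k^2+(\eta-kt)^2$, the stream function $\psi$ and the potential $\phi$ satisfy
\[
\p_t(p\psi)=-\nu p^2\psi+i\alpha\eta\,p\phi,\qquad\p_t\phi=-\kappa p\phi+i\alpha\eta\,\psi .
\]
For large $p$ viscosity balances magnetic tension, as in \cite{DKZ}. Then $\psi\approx i\alpha\eta\phi/(\nu p)$ and
\[
\p_t\phi\approx-\Big(\kappa p+\frac{\alpha^2\eta^2}{\nu p}\Big)\phi .
\]
If $\kappa=0$, a fixed mode of $\phi$ freezes at late times, so $b$ grows like $t$ while $\gamma$ stays bounded. For a parallel field, $\eta^2$ is replaced by $k^2$ in the numerator. The difference matters when $|\eta|\approx t|k|$, which is the range in which echoes occur. There the transverse damping rate $\eta^2/p$ is at least of order one, also for modes that are not themselves resonant. This suggests the Fourier multipliers
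\[
\lambda=(1+k^2+\eta^2)^{1/2},\qquad\Omega=t(1+|k|)+|\eta|,\qquad\mu=\lambda/\Omega .
\]
We will show that $\mu\gamma$ is square integrable in time. The properties of these weights are collected in Appendix \ref{app:w}.

\section{Sobolev Stability for the Nonlinear System}\label{sec:NL}

Define the energy, the dissipation and a low norm by
\begin{align*}
E&=\|w\|_N^2+\|\gamma\|_N^2,\qquad\qquad\cD_0=\|\nabla_tw\|_N^2+\kappa\|\nabla_t\gamma\|_N^2,\\
\cD&=\cD_0+\|\mu\gamma\|_N^2+\|\p_y\bar\gamma_1\|_{N-1}^2+t^{-2}E,\\
M&=t^2\|w_{\neq}\|_7+t\|\p_y\bar w\|_7 .
\end{align*}
The following is the detailed form of our main result.

\begin{thm}\label{thm:det}
There is $t_0\ge\max(1,t_{in})$, independent of $\kappa$, such that under the assumptions of Theorem \ref{thm:main} the solution is global and
\[
\sup_{t\ge t_0}\,(E+M^2)+\int_{t_0}^\infty\cD\,dt\lesssim\eps^2 .
\]
\end{thm}

We use a bootstrap argument. By Appendix \ref{app:loc} we may assume that the solution is smooth, and for any fixed $t_0$ we have $E+M^2\le C(t_0)\eps^2$ at time $t_0$. Let $\eps_1$ be small with $\eps_1^2\le\eps\le\eps_1$, and suppose that on $[t_0,T]$
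\begin{equation}\label{boot}
E^{1/2}\le\eps_1,\qquad M\le\eps_1,\qquad\int_{t_0}^T|\p_y\bar w_1|_\infty\,dt\le1 .
\end{equation}

\begin{prop}[Improved bounds]\label{prop}
If $t_0$ is large and $\eps_1$ is small, then \eqref{boot} implies
\begin{align}
\sup_{[t_0,T]}E+\int_{t_0}^T\cD\,dt&\lesssim\eps^2,\label{P1}\\
\int_{t_0}^T|\p_y\bar w_1|_\infty\,dt&\lesssim\eps,\label{P2}\\
\sup_{[t_0,T]}M&\lesssim(\eps\eps_1)^{1/2},\label{P3}
\end{align}
with constants that may depend on $t_0$ but not on $T$, $\kappa$, $\eps$ or $\eps_1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Take $\eps_1=C_1\eps$ with $C_1$ large, and then $\eps_0$ small. Proposition \ref{prop} improves all three bounds in \eqref{boot} by a factor of two. By continuity and the continuation criterion of Appendix \ref{app:loc}, they hold for all times.
\end{proof}

Subsections \ref{sec:pre}--\ref{sec:dis} prove \eqref{P1}. Constants there are independent of $t_0$ until it is fixed at the end. Subsections \ref{sec:mean} and \ref{sec:dec} prove \eqref{P2} and \eqref{P3}. Theorem \ref{thm:main} is deduced in Subsection \ref{sec:end}. We abbreviate
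\[
\delta=\eps_1+t_0^{-1},\qquad\cR=\delta\cD^{1/2}+t^{-1}E^{1/2}\lesssim\cD^{1/2}.
\]
Terms of size $\cR\cD^{1/2}$ will be acceptable errors.

\subsection{Preliminary estimates and the pressure}\label{sec:pre}
The weight bounds \eqref{A1} give
\begin{equation}\label{wb}
\|\mu^{-1}w_{\neq}\|_N+t\|w_{\neq}\|_{N-1}+t\|\p_xw\|_{N-1}+\|\p w\|_{N-1}\lesssim\|\nabla_tw\|_N,
\end{equation}
and the bound on $M$ gives $\|\nabla_tw\|_6\lesssim\eps_1/t$. By \eqref{eq:z} and \eqref{A1}, the Fourier transform of $\rho\gamma_2$ is bounded by $C\mu$ times that of $\rho\gamma$. With Lemma \ref{lem:prod} it follows that
\begin{equation}\label{g2}
\|\gamma_2\|_N\lesssim\|\mu\gamma\|_N,\qquad\|\gamma_2\|_{N-1}\lesssim t^{-1}E^{1/2}.
\end{equation}
Since $\overline{\rho\gamma_2}=0$, the $x$-average of $\rho\dive w$ shows that $\bar w_2=\overline{\rho\gamma_2w_{1,\neq}}$. Hence
\begin{equation}\label{w2}
\|\mu^{-1}\bar w_2\|_N\lesssim\eps_1\cD^{1/2},\qquad\|\bar w_2\|_j\lesssim\eps_1t^{-1}\|w_{\neq}\|_j\quad(2\le j\le N-1).
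\end{equation}

\begin{lemma}\label{lem:q}
We have $\|\nabla_tq\|_{N-1}\lesssim\min(E^{1/2},\delta\cD^{1/2})$.
\end{lemma}

\begin{proof}
The pressure solves $\Delta\Pi=\dive(B\cdot\nabla B)+2\det\nabla V$, and $\rho\det\nabla V=\{V_1,V_2\}$. Therefore
\[
\nabla_t\cdot\cA\nabla_tq=\alpha\nabla_t\cdot(m\,\cC^T\p_y\gamma)+2\alpha t\{w_1,w_2\}-2\p_xw_2 .
\]
Subtract $\alpha\nabla_t\cdot\p_y(\rho\gamma)$, which vanishes by \eqref{eq:z}. The right-hand side becomes $\nabla_t\cdot(F^1+F^2)$ with $F^1=\alpha\p_y(\rho\gamma_1^2)e_1$ and
\[
F^2=\alpha\big(\gamma_1\p_y\gamma_2-\gamma_2\p_y\gamma_1+\p_y(\rho\gamma_1\gamma_2)\big)e_2+2\alpha tw_2(-\p_y^tw_1,\p_xw_1)-2w_{2,\neq}e_1 .
\]
Let $\mathbb Q=\nabla_t\Delta_t^{-1}\nabla_t\cdot$, an orthogonal projection. Then $\nabla_tq=\mathbb Q(F^1+F^2-(\cA-I)\nabla_tq)$, and the last term is absorbed because $\|\cA-I\|_{N-1}\lesssim\eps_1$. As $F^1$ is horizontal, \eqref{A1} and \eqref{A3} give
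\[
\|\mathbb QF^1\|_{N-1}\lesssim\|\mu(\rho\gamma_1^2)\|_N\lesssim\eps_1\|\mu\gamma\|_N .
\]
Using \eqref{A2}, \eqref{w2}, $\|\nabla_tw\|_3\lesssim\eps_1t^{-1}$ and $\|w_2\|_3\lesssim\eps_1t^{-2}$, we get
\[
\|F^2\|_{N-1}\lesssim\eps_1\|\gamma_2\|_N+\|w_{\neq}\|_{N-1}+\eps_1t^{-1}\|\nabla_tw\|_{N-1}.
\]
By \eqref{wb} and \eqref{g2}, each of these terms obeys both claimed bounds.
\end{proof}

Note that $\|\cG-\nu\nabla_tw\|_N\lesssim\cR$ and $t\|\cG\|_6\lesssim\eps_1$. With Lemma \ref{lem:q} and \eqref{A1} we obtain
\begin{equation}\label{F}
\|\Omega^{-1}(\cF-\alpha\p_y\gamma)\|_N+\|\bar\cF-\alpha\p_y\bar\gamma\|_{N-1}\lesssim\cD_0^{1/2}+\cR,\qquad\|\cF\|_5\lesssim\eps_1 .
\end{equation}
In particular, $\|\Omega^{-1}(m\cF)\|_N\lesssim\cD^{1/2}$ by \eqref{A4}.

The time derivative of $\bar w_1$ contains $\overline{m\cF_1}$, which is too large. We therefore use the density-weighted (Favre) average
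\[
\tilde w=\overline{\rho w_1}/\bar\rho,\qquad w^\sharp=w_1-\tilde w=w_{1,\neq}-\overline{\rho w_{1,\neq}}/\bar\rho .
\]

\begin{lemma}\label{lem:fav}
We have
\begin{gather*}
\|\mu^{-1}w^\sharp\|_N+t\|w^\sharp\|_{N-1}+\|\nabla_tw^\sharp\|_{N-1}+\|\p_y\tilde w\|_{N-1}\lesssim\cD_0^{1/2},\\
\|\p_t\tilde w-\alpha\p_y\bar\gamma_1\|_{N-1}\lesssim\cD_0^{1/2}+\cR .
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from \eqref{wb} and \eqref{A4}. Averaging \eqref{eq:w} and \eqref{eq:rho} in $x$ gives
\[
\bar\rho\,\big(\p_t\tilde w+\alpha\tilde w\p_y\tilde w+\tfrac2t\tilde w\big)+\kappa\,\overline{\rho J}\,\p_y\tilde w=\bar\cF_1-\p_y\,\overline{\rho w^\sharp(\alpha w^\sharp+\kappa J)} .
\]
Since $\kappa\|J\|_N\lesssim\cD^{1/2}$, all terms other than $\bar\rho\,\p_t\tilde w$ and $\bar\cF_1$ are $O_{N-1}(\cR)$. Now use \eqref{F}.
\end{proof}

\subsection{The velocity at top order}\label{sec:vel}
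Let $|a|=N$, $W=\p^aw$ and $G=\p^a\gamma$. By \eqref{wb}, $\|W\|\lesssim\min(\eps_1,\cD^{1/2})$. We have
\[
[\p^a,D]w=\alpha[\p^a,w_1]\p_yw+\kappa[\p^a,J]\p_y^tw=O_0(\cD),
\]
and $\rho\,\p^a(m\cF)=\p^a\cF-[\p^a,\rho](m\cF)$. Thus \eqref{eq:w} and \eqref{eq:rho} yield
\begin{equation}\label{W1}
\tfrac12\ddt\int\rho|W|^2\le(\p^a\cF,W)-\big([\p^a,\rho](m\cF),W\big)+C\eps_1\cD .
\end{equation}

\textbf{The main term.} Integrating by parts,
\[
(\p^a\cF,W)=\alpha(\p_yG,W)-(\p^a\cG,\nabla_tW)+(\p^aq,\rho\dive W)-([\p^a,\cC]\nabla_tq,W).
\]
The second term is $-\nu\|\nabla_tW\|^2+O(\cR\cD^{1/2})$. The fourth is $O(\eps_1\cD)$ by Lemma \ref{lem:q}. For the third we differentiate \eqref{eq:div}:
\[
\dive W=\tfrac1{\alpha t}G_2+[\p^a,\gamma_2]\p_y^tw_1-[\p^a,\gamma_1]\p_y^tw_2 .
\]
The first two summands are $O_0(t^{-1}\cD^{1/2})$ by \eqref{g2}, \eqref{A2} and $\|\nabla_tw\|_3\lesssim\eps_1/t$. So is the last, because \eqref{eq:div} and \eqref{wb} give
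\[
\p_y^tw_2=\rho\big(-\p_xw_1+\gamma_2\p_y^tw_1+\tfrac1{\alpha t}\gamma_2\big)=O_{N-1}(t^{-1}\cD^{1/2}).
\]
Since $\p_y=\p_y^t+t\p_x$, we have $\|\p^aq\|\lesssim t\|\nabla_tq\|_{N-1}$. The third term is therefore $O(\delta\cD)$.

\textbf{The commutator.} Recall that $\|\mu f\|_{N-1}=\|\Omega^{-1}f\|_N$. By \eqref{A3} and \eqref{F},
\[
\|\mu[\p^a,\rho](m\cF)\|\lesssim\|\mu\gamma\|_N\|m\cF\|_5+\eps_1\|\Omega^{-1}(m\cF)\|_N\lesssim\eps_1\cD^{1/2}.
\]
Let $P$ be a smooth Fourier cutoff in $\eta/t$ which equals $1$ for $|\eta|\le t$ and $0$ for $|\eta|\ge2t$. Put $\tilde W=P\p^a\tilde w$. For $k=0$ and $|\eta|\ge t$ we have $\mu\approx1$. Hence Lemma \ref{lem:fav}, \eqref{wb} and \eqref{w2} give $\|\mu^{-1}(W-\tilde We_1)\|\lesssim\cD^{1/2}$. Up to $O(\eps_1\cD)$, we may thus replace $W$ by $\tilde We_1$ in the commutator term of \eqref{W1}.

This leaves only the case $\p^a=\p_y^N$, in which
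\[
\|\tilde W\|\lesssim\min(\eps_1,\cD^{1/2}),\qquad\|\p_y\tilde W\|\lesssim t\|\tilde W\|,\qquad\|\p_t\tilde W\|\lesssim t\cD^{1/2}.
\]
By \eqref{eq:w} and Lemma \ref{lem:fav}, $m\cF_1=\p_tw^\sharp+O_{N-1}(\cD^{1/2}+\cD)$. The remainder contributes $O(\eps_1\cD)$. For the leading part we define
\[
\cN_1=([\p_y^N,\rho]w^\sharp,\tilde W),\qquad|\cN_1|\lesssim\eps_1E,
\]
so that
\[
([\p_y^N,\rho]\p_tw^\sharp,\tilde W)=\ddt\cN_1-([\p_y^N,\rho]w^\sharp,\p_t\tilde W)-([\p_y^N,\p_t\rho]w^\sharp,\tilde W).
\]
The middle term is bounded by $C\eps_1t\|w^\sharp\|_{N-1}\cD^{1/2}\lesssim\eps_1\cD$. In the last term, \eqref{eq:rho} gives $\p_t\rho=f_1+\p_y^tf_2$ with $\|f_1\|_{N-1}\lesssim\eps_1$ and $\|f_2\|_N\lesssim\cD^{1/2}$. We write
\begin{align*}
[\p_y^N,f_1]w^\sharp&=\p_y\big([\p_y^{N-1},f_1]w^\sharp\big)+\p_yf_1\,\p_y^{N-1}w^\sharp,\\
[\p_y^N,\p_y^tf_2]w^\sharp&=\p_y^t\big([\p_y^N,f_2]w^\sharp\big)-[\p_y^N,f_2]\p_y^tw^\sharp,
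\end{align*}
and move the outer derivatives onto $\tilde W$. This bounds the last term by
\[
C\big(\|f_1\|_{N-1}+\|f_2\|_N\big)\big(t\|w^\sharp\|_{N-1}+\|\nabla_tw^\sharp\|_{N-1}\big)\|\tilde W\|\lesssim\eps_1\cD .
\]
Setting $\cN_1=0$ for the other multi-indices, we have shown that
\begin{equation}\label{W2}
\ddt\Big(\tfrac12\int\rho|W|^2+\cN_1\Big)+\nu\|\nabla_tW\|^2\le\alpha(\p_yG,W)+C\cR\cD^{1/2}.
\end{equation}

\subsection{The magnetic field at top order}\label{sec:mag}
Let $\Gamma=m\cA\nabla_t\gamma$. Then
\[
\|\Gamma-\nabla_t\gamma\|_N\lesssim\eps_1\|\nabla_t\gamma\|_N,\qquad\kappa\Delta\gamma=\kappa\nabla_t\cdot\Gamma+O_N(\cD),\qquad\kappa J\p_y^t\gamma=O_N(\cD).
\]
For $|a'|\le N$, equation \eqref{eq:g} therefore gives
\begin{equation}\label{Dg}
D\p^{a'}\gamma=\p^{a'}\big(\alpha m\p_yw-\tfrac1t\gamma_2e_2\big)-\alpha[\p^{a'},w_1]\p_y\gamma+\kappa\nabla_t\cdot\p^{a'}\Gamma+O_{N-|a'|}(\cD).
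\end{equation}
Take $a'=a$, test with $\rho G$ and integrate the resistive term by parts:
\[
\tfrac12\ddt\int\rho|G|^2+\kappa\|\nabla_tG\|^2\le\alpha(\p_yW,G)+\alpha\big([\p^a,\gamma_1]\p_yw-[\p^a,w_1]\p_y\gamma,\ \rho G\big)+C\eps_1\cD .
\]
The commutators are bilinear in $(\gamma,w)$ and of type $(N,N)$ in the sense of Appendix \ref{app:w}. By \eqref{A4}, \eqref{A5}, \eqref{wb} and \eqref{w2}, the part $w-\bar w_1e_1$ of $w$ contributes at most
\[
C\eps_1\|\mu^{-1}(w-\bar w_1e_1)\|_N\|\mu G\|\lesssim\eps_1\cD .
\]
The part $\bar w_1e_1$ contributes a linear combination of integrals
\[
I=\int\rho\,G\,\p^{a'}\gamma\,\p_y^i\bar w_1,\qquad|a'|+i=N+1,\quad1\le i\le N,
\]
where we suppress the component indices of $G$ and $\gamma$. If $i=1$, then $|I|\lesssim|\p_y\bar w_1|_\infty E$.

For $i\ge2$ we express $\p_y\bar w_1$ as a time derivative. Let $\ell=\log\bar m$, so that
\[
\|\p_y\ell\|_{N-1}\lesssim\|\p_y\bar\gamma_1\|_{N-1}\lesssim\min\big(\eps_1,\cD^{1/2},\|\nabla_t\gamma\|_N\big).
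\]
Averaging the first component of \eqref{eq:g} and dividing by $\bar m$, we find
\[
\alpha\p_y\bar w_1=(\p_t+\alpha\bar w_1\p_y)\ell+r-\kappa\p_y\Gamma_0+O_{N-1}(\cD).
\]
Here $\Gamma_0$ is a component of $\bar\Gamma/\bar m$, and
\[
r=\tfrac\alpha{\bar m}\,\overline{w_{1,\neq}\p_y\gamma_1-\gamma_1\p_yw_{1,\neq}},\qquad\|\mu^{-1}r\|_{N-1}\lesssim\eps_1\cD^{1/2}
\]
by \eqref{A4} and \eqref{wb}. We apply $\p_y^{i-1}$. The terms $[\p_y^{i-1},\bar w_1]\p_y\ell$, $w_{1,\neq}\p_y^i\ell$ and $\kappa J\p_y^i\ell$ are $O_{N-i}(\cD)$. Hence
\begin{equation}\label{ell}
\alpha\p_y^i\bar w_1=D\p_y^{i-1}\ell+\p_y^{i-1}r-\kappa\p_y^i\Gamma_0+O_{N-i}(\cD).
\end{equation}
Insert \eqref{ell} into $I$, and note that $\p^{a'}\gamma\in H^{i-1}$.
\begin{itemize}
\item The last term contributes $O(E\cD)$.
\item The term with $r$ contributes at most $C\eps_1\|\mu G\|\|\mu^{-1}r\|_{N-1}\lesssim\eps_1\cD$, by \eqref{A4} and \eqref{A5}.
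\item Since $\Gamma_0$ is independent of $x$, we have $\p_y^i\Gamma_0=\p_y^t\p_y^{i-1}\Gamma_0$. After integrating $\p_y^t$ by parts, this term contributes at most $C\eps_1\kappa\|\nabla_t\gamma\|_N^2\lesssim\eps_1\cD$.
\end{itemize}
By \eqref{eq:rho}, the remaining term is
\[
\int\rho\,G\,\p^{a'}\gamma\,D\p_y^{i-1}\ell=\ddt\int\rho\,G\,\p^{a'}\gamma\,\p_y^{i-1}\ell-\int\rho\,\big(DG\,\p^{a'}\gamma+G\,D\p^{a'}\gamma\big)\p_y^{i-1}\ell .
\]
Equation \eqref{Dg} shows that
\begin{align*}
DG&=\alpha m\p_yW+\kappa\nabla_t\cdot\p^a\Gamma+O_0(\cD^{1/2}+\cD),\\
D\p^{a'}\gamma&=\kappa\nabla_t\cdot\p^{a'}\Gamma+O_{i-2}(\cD^{1/2}+\cD).
\end{align*}
Because $i\ge2$, we have $\|\p_y^{i-1}\ell\|_{N-i+1}\lesssim\min(\eps_1,\cD^{1/2})$. So both remainders contribute $O(\eps_1\cD)$. The term with $\p_yW$ is integrated by parts in $y$ and is bounded by $C\|W\|\|\p^{a'}\gamma\,\p_y^{i-1}\ell\|_1\lesssim\eps_1\cD$. In the two resistive terms we integrate $\nabla_t$ by parts and again obtain $C\eps_1\kappa\|\nabla_t\gamma\|_N^2$.

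Let $\cN_2$ be the resulting linear combination of the integrals $\int\rho\,G\,\p^{a'}\gamma\,\p_y^{i-1}\ell$. Then $|\cN_2|\lesssim\eps_1E$ and
\begin{equation}\label{G2}
\ddt\Big(\tfrac12\int\rho|G|^2-\cN_2\Big)+\kappa\|\nabla_tG\|^2\le\alpha(\p_yW,G)+C\eps_1\cD+C|\p_y\bar w_1|_\infty E .
\end{equation}

The terms with coefficient $\alpha$ cancel in the sum of \eqref{W2} and \eqref{G2}. The summed inequality also holds for $a=0$, with $\cN_1=\cN_2=0$. In that case there are no commutators, and the pressure term is $\frac1{\alpha t}(q_{\neq},\rho\gamma_2)=O(\delta\cD)$. Summing over $|a|\in\{0,N\}$, we obtain a functional $E_1\approx E$ with
\begin{equation}\label{E1}
\ddt E_1+c\,\cD_0\le C\cR\cD^{1/2}+C|\p_y\bar w_1|_\infty E .
\end{equation}

\subsection{Dissipation of the magnetic field}\label{sec:dis}
Consider the cross term
\[
\cN_3=(w,\Omega^{-2}\p_y\gamma)_N+(\tilde w,\p_y\bar\gamma_1)_{N-1},\qquad|\cN_3|\lesssim E .
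\]
We have $\p_tw=m\cF-\alpha w_1\p_yw-\kappa J\p_y^tw-\frac1tLw$ and $\|\Omega^{-1}J\|_N\lesssim\eps_1$. Thus \eqref{F} and \eqref{A4} give
\[
\|\Omega^{-1}(\p_tw-\alpha\p_y\gamma)\|_N\lesssim\cD_0^{1/2}+\cR .
\]
Next, write $\p_t\gamma=\dot\gamma+O_N(\cD)$ with
\[
\dot\gamma=\alpha m\p_yw-\alpha w_1\p_y\gamma-\tfrac1t\gamma_2e_2+\kappa\nabla_t\cdot\Gamma .
\]
Using \eqref{A4} and $\overline{w_1\p_y\gamma_1}=\bar w_1\p_y\bar\gamma_1+\overline{w_{1,\neq}\p_y\gamma_1}$, we get
\[
\|\Omega^{-1}\dot\gamma\|_N+\|\overline{\dot\gamma_1}\|_{N-1}\lesssim\cD_0^{1/2}+\cR .
\]
We now differentiate $\cN_3$. When the time derivative falls on $\gamma$, we move $\p_y$ to the other factor and use $\|\Omega^{-1}\p_yw\|_N+\|\p_y\tilde w\|_{N-1}\lesssim\min(\eps_1,\cD_0^{1/2})$. Moreover, $|\p_t\Omega^{-2}|\le2t^{-1}\Omega^{-2}$. With Lemma \ref{lem:fav} and Young's inequality,
\[
\ddt\cN_3\ge\tfrac\alpha2\big(\|\Omega^{-1}\p_y\gamma\|_N^2+\|\p_y\bar\gamma_1\|_{N-1}^2\big)-C\big(\cD_0+\cR\cD^{1/2}\big).
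\]
Also $\|\mu\gamma\|_N^2\le\|\Omega^{-1}\p_y\gamma\|_N^2+t^{-2}E$.

Fix $\sigma_0>0$ so small that $E_2=E_1-\sigma_0\cN_3\approx E$ and that the term $C\sigma_0\cD_0$ is absorbed by \eqref{E1}. Then
\[
\ddt E_2+c\,\cD\le C\delta\cD+Ct^{-1}E^{1/2}\cD^{1/2}+C\big(t^{-2}+|\p_y\bar w_1|_\infty\big)E .
\]
We fix $t_0$ large and take $\eps_1$ small, so that $C\delta\le c/2$. Young's inequality, Gronwall's lemma and \eqref{boot} give \eqref{P1}.

\subsection{The mean flow}\label{sec:mean}
Here we work with the average $\av\cdot$ at fixed $X_2$. Primes denote derivatives in $X_2$, and for functions of $X_2$ alone $\|\cdot\|_j$ is the norm of $H^j(\R)$.

By \eqref{eq:z} and \eqref{g2}, $\|\p z\|_{N-1}+\|b_2\|_{N-1}\lesssim\eps_1$. So the change of variables $(x,y)\mapsto(x,X_2)$ preserves $H^j$ norms up to constants for $j\le N-1$. At fixed $X_2$ we have $dX_1=(\alpha/B_2)\,dx$. Consequently, for such $j$,
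\[
\|\av f\|_j\lesssim\|f\|_j,\qquad\|f^\circ\|_j\lesssim\|\nabla_1f\|_j\lesssim\|f\|_{j+1},\qquad\|\nabla_2f\|_j\lesssim t\|f\|_{j+1}.
\]
We also have $\av{V_2}=\av{b_2}=0$ and the identity
\begin{equation}\label{id}
B_1\nabla_1f=\alpha m\p_yf-B_2\nabla_2f,\qquad B_1=\alpha tm .
\end{equation}
Let $K_j=t\|\nabla_1w\|_j+t^{-1}E^{1/2}$. Since $\nabla_1V=\alpha t\nabla_1w-\gamma_2e_1$, we have $\|\nabla_1V\|_j\lesssim K_j$. Applying \eqref{id} to $V_2$ and using $\nabla_2V_2=-\nabla_1V_1$, we obtain
\begin{equation}\label{K}
\|V_1^\circ\|_j+t\|w_1^\circ\|_j+t\|V_2\|_{j-1}\lesssim K_j\qquad(1\le j\le N-1).
\end{equation}
By \eqref{ops}, \eqref{wb}, \eqref{g2} and \eqref{boot},
\begin{equation}\label{K2}
K_{N-1}\lesssim\min(\cD^{1/2},\eps_1t),\qquad K_6\lesssim\eps_1/t,\qquad K_8\lesssim t\|w_{\neq}\|_9+E^{1/2}.
\end{equation}

\textbf{Step 1: Resistive decay.} Let $\theta=1+\kappa t^3$ and $g=\|b_2\|_{14}$. We claim that
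\begin{equation}\label{gdec}
g\lesssim\eps_1\theta^{-60/59},\qquad\|B_1^\circ\|_{13}\lesssim tg .
\end{equation}
The second bound follows from $\nabla_1B_1=-\nabla_2b_2$. The first is clear if $\kappa t^3\le1$. For $\kappa t^3\ge1$ we use
\begin{equation}\label{b2}
\tfrac12\ddt\|b_2\|^2_{L^2(dX)}+\kappa\|\nabla b_2\|^2_{L^2(dX)}=\int b_2\,B\cdot\nabla V_2\,dX,
\end{equation}
where $\|B\cdot\nabla V_2\|\lesssim\eps_1t^{-2}$ by \eqref{K} and \eqref{K2}. Poincar\'e's inequality, \eqref{id} and interpolation give
\[
t\|b_2\|\lesssim\|\nabla b_2\|+\|b_2\|^{3/4}\|b_2\|_4^{1/4},\qquad\text{hence}\qquad t\|b_2\|\lesssim\|\nabla b_2\|+\eps_1t^{-3}.
\]
Thus $n=\|b_2\|^2_{L^2(dX)}$ satisfies $\ddt n+c\kappa t^2n\lesssim\eps_1^2\kappa^{-1}t^{-6}$. In the variable $\theta$ this implies $\frac{dn}{d\theta}+cn\lesssim\eps_1^2\theta^{-8/3}$. Hence $\|b_2\|\lesssim\eps_1\theta^{-4/3}$, and interpolation with $\|b_2\|_{59}\lesssim\eps_1$ proves \eqref{gdec}.

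Together with \eqref{P1} and $\eps_1^2\le\eps$, this shows that
\begin{equation}\label{h}
h:=t^{-1}\cD^{1/2}+\cD+\kappa t^2\theta g^2\qquad\text{satisfies}\qquad\int_{t_0}^Th\,dt\lesssim\eps .
\end{equation}

\textbf{Step 2: The averaged equations.} Define
\[
\beta=\av{B_2^2},\qquad\Sigma=\av{B_1B_2},\qquad S=\av{V_1^\circ V_2},\qquad\Theta=-2\kappa\av{\nabla B_1^\circ\cdot\nabla b_2}.
\]
From \eqref{MHD} and $\p_t\av f=\av{Df}-\av{V_2f}'$ we obtain
\begin{align*}
\p_tU&=\nu U''+\Sigma'-S',\\
\p_t\Sigma&=\kappa\Sigma''+\beta U'+\Theta+R_1,\\
\p_t\beta&=\kappa\beta''-2\kappa\av{|\nabla b_2|^2}+2\av{B_2\,B\cdot\nabla V_2}-\av{V_2B_2^2}',
\end{align*}
where $R_1=\av{B_2\,B\cdot\nabla V_1^\circ+B_1\,B\cdot\nabla V_2}-\av{V_2B_1B_2}'$. Note that $\beta-\alpha^2=\av{b_2^2}$. By \eqref{K}, \eqref{K2} and \eqref{gdec},
\begin{equation}\label{src}
\begin{gathered}
\|R_1\|_{10}+\|S\|_{10}\lesssim\cD^{1/2},\qquad\|S\|_{10}+\|\p_t\beta\|_{10}\lesssim h,\\
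\|\beta-\alpha^2\|_{12}+\|\Theta\|_{12}\lesssim\theta g^2\lesssim\eps_1^2 .
\end{gathered}
\end{equation}

The resistive stress $\Theta$ is not square integrable in time uniformly in $\kappa$, but it varies slowly:
\begin{equation}\label{Th}
\|\p_t\Theta\|_j\lesssim h\,(1+\|U'-1\|_j),\qquad2\le j\le10 .
\end{equation}
To see this, let $D_U$ be the material derivative along $Ue_1$. It commutes with $\av\cdot$ and $\nabla_1$, and $D_U\nabla_2=\nabla_2D_U-U'\nabla_1$. The induction equation gives $D_UB_1^\circ=U'b_2+r_1$ and $D_Ub_2=r_2$, where
\[
r_1=(B\cdot\nabla V_1^\circ-V^\circ\cdot\nabla B_1)^\circ+\kappa\Delta B_1^\circ,\qquad r_2=B\cdot\nabla V_2-V^\circ\cdot\nabla b_2+\kappa\Delta b_2 .
\]
Write $V^\circ=\nabla^\perp\psi$ with $\av\psi=0$. Then $V^\circ\cdot\nabla f=m\{f,\psi\}$ and $\|\psi\|_{N-2}\lesssim\|V_2\|_{N-2}\lesssim t^{-1}\cD^{1/2}$. Therefore $\|r_1\|_{11}+t\|r_2\|_{11}\lesssim\cD^{1/2}+\kappa t^3g$. It follows that $\p_t\Theta=U'\Theta_1+U''\Theta_2+\Theta_3$ with
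\[
\|\Theta_1\|_{10}+t\|\Theta_2\|_{10}\lesssim\kappa t^2g^2,\qquad\|\Theta_3\|_{10}\lesssim\kappa t^2g\,(\cD^{1/2}+\kappa t^3g).
\]
Since $U'-1=\av{\alpha t\nabla_2w_1+\gamma_1}$, we have $\|U''\|_{10}\lesssim t\cD^{1/2}$. As $\kappa t^2g\,\cD^{1/2}\le h$, this proves \eqref{Th}.

\textbf{Step 3: A damped wave equation.} The shear rate which balances the stress is $\omega=(\alpha^2-\Theta)/\beta$. By \eqref{src}, $\|\omega-1\|_{12}\lesssim\theta g^2$. Let
\[
Y=U'-\omega,\qquad Q=\beta Y,\qquad Z=\nu U''+\Sigma' .
\]
Step 2 yields
\begin{align*}
\p_tY&=Z'+f_1,&f_1&=-S''-\p_t\omega,\\
\p_tZ&=(\nu+\kappa)Z''+Q'-\kappa\nu Y'''+R'+f_2,&f_2&=-\kappa\nu\omega''',
\end{align*}
with $R=R_1-\nu S''$. In particular, $\p_tQ=\beta Z'+\beta f_1+Y\p_t\beta$. We use the energy
\[
\cE=\|Z\|_7^2+\sum_{j\le7}\int\beta^{-1}|Q^{(j)}|^2\,dX_2+\kappa\nu\|Y'\|_7^2 .
\]
By \eqref{src} and \eqref{Th},
\[
\|R\|_7\lesssim\cD^{1/2},\qquad\|f_1\|_7+\kappa^{1/2}\|f_1\|_8+\|f_2\|_7\lesssim h\,(1+\cE^{1/2}).
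\]
When we differentiate $\cE$, the terms with $\kappa\nu Y'''$ cancel exactly. The terms with $Q'$ cancel up to commutators of $\beta$ with $j\ge1$ derivatives. Thus
\[
\tfrac12\ddt\cE+\nu\|Z'\|_7^2\lesssim\eps_1\|Z'\|_7\|Q'\|_6+\cD^{1/2}\|Z'\|_7+h\,(\cE^{1/2}+\cE).
\]
Furthermore,
\[
\ddt(Z,Q')_6=\|Q'\|_6^2+\kappa\nu(Y'',Q'')_6+\big((\nu+\kappa)Z''+R'+f_2,Q'\big)_6-(Z',\p_tQ)_6 .
\]
Since $\|Q''-\alpha^2Y''\|_6\lesssim g^2(\|Y''\|_6+\|Y\|)$, the second term is at least $-C\kappa g^4\|Y\|^2\ge-Ch\cE$. Hence
\[
\ddt(Z,Q')_6\ge\tfrac12\|Q'\|_6^2-C\big(\|Z'\|_7^2+\cD+h\,(\cE^{1/2}+\cE)\big).
\]
We subtract a small multiple of $(Z,Q')_6$ from $\cE$. Then \eqref{P1}, \eqref{h} and Gronwall's lemma give
\begin{equation}\label{Y}
\sup_{[t_0,T]}\cE+\int_{t_0}^T\|Q'\|_6^2\,dt\lesssim\eps^2 .
\end{equation}
In particular, $\|U'-1\|_7\lesssim\eps$. From $|Q|_\infty^2\lesssim\|Q\|\|Q'\|$ we get $\int|Y|_\infty^4\,dt\lesssim\eps^4$, and so $\int t^{-1}|Y|_\infty\,dt\lesssim\eps$.

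\textbf{Step 4: Return to $\bar w_1$.} We have $\alpha t\av{w_1}=U-\av y$, $\av y'=\av m$ and $\p_yX_2=1+\p_yz$. Therefore
\begin{equation}\label{back}
\alpha t\,\p_yw_1=(1+\p_yz)\,(U'-\av m)+\alpha t\,\p_yw_1^\circ .
\end{equation}
Averaging $D(ty)=V_1+\kappa t\Delta y$ and differentiating in $X_2$ gives
\[
(\p_t-\kappa\nabla_2^2)(t\av m)=U'-t\av{V_2\,y^\circ}'' .
\]
Here $\|y^\circ\|_{N-1}\lesssim\|\gamma_2\|_{N-1}\lesssim\eps_1/t$, so the last term is bounded by $Ch$. Thus $\zeta=t(\av m-\omega)$ satisfies
\[
|(\p_t-\kappa\nabla_2^2)\zeta|_\infty\lesssim|Y|_\infty+th .
\]
The maximum principle and Fubini's theorem yield
\[
\int_{t_0}^Tt^{-2}|\zeta|_\infty\,dt\lesssim\eps+\int_{t_0}^T\big(t^{-1}|Y|_\infty+h\big)\,dt\lesssim\eps .
\]
Now $U'-\av m=Y-\zeta/t$, and $|\p_yw_1^\circ|_\infty\lesssim t^{-1}\cD^{1/2}$ by \eqref{K} and \eqref{K2}. Dividing \eqref{back} by $t$ and integrating in time proves \eqref{P2}.

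\subsection{Decay in the low norm}\label{sec:dec}
Interpolating between \eqref{boot} and \eqref{P1}, we get
\[
\|w_{\neq}\|_9\le\|w_{\neq}\|_7^{1/2}\|w\|_{11}^{1/2}\lesssim t^{-1}(\eps\eps_1)^{1/2}.
\]
Hence $K_8\lesssim(\eps\eps_1)^{1/2}$. We also have $\|U'-\av m\|_7\lesssim\eps$. So \eqref{back}, \eqref{K} and \eqref{w2} give
\[
t\|\p_y\bar w\|_7\lesssim(\eps\eps_1)^{1/2}.
\]

For the nonzero modes, write \eqref{eq:w} as $\p_tw-\nu\Delta_tw=f$ with
\begin{align*}
f={}&m(\alpha\p_y\gamma-\cC\nabla_tq)+\gamma_1\nabla_t\cdot\cG+\nabla_t\cdot(\cG-\nu\nabla_tw)\\
&-\alpha w_1\p_yw-\kappa J\p_y^tw-\tfrac1tLw .
\end{align*}
By \eqref{A4}, Lemma \ref{lem:q} and $\Omega\ge t$, we have $\|\Omega^{-1}f\|_7\lesssim\eps_1\|\nabla_tw\|_7+\eps/t$. Moreover,
\[
t\|w_{\neq}\|_7\le\|\Omega w_{\neq}\|_7\lesssim\|\nabla_tw_{\neq}\|_7+\|w_{\neq}\|_8 .
\]
Testing with $w_{\neq}$ in $H^7$ therefore gives
\[
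\ddt\|w_{\neq}\|_7^2+ct^2\|w_{\neq}\|_7^2\lesssim\|w_{\neq}\|_8^2+\eps_1^2\|\p_y\bar w\|_7^2+\eps^2t^{-2}\lesssim\eps\eps_1t^{-2}.
\]
Hence $\|w_{\neq}\|_7^2\lesssim\eps\eps_1t^{-4}$. This proves \eqref{P3} and completes the proof of Proposition \ref{prop}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
On $[t_{in},t_0]$ the bounds follow from Appendix \ref{app:loc}. For $t\ge t_0$, all estimates above hold with $\eps_1\approx\eps$. Since $v=\alpha tw+(y-X_2)e_1$, we have
\[
\|\nabla v\|_6\lesssim t\|\nabla_tw\|_6+\|\gamma\|_6\lesssim\eps .
\]
The decay of $v_1^\circ$ and $v_2$ is \eqref{K} with $K_6\lesssim\eps/t$, and $b=\alpha t\gamma$. This gives \eqref{main1}. The bound \eqref{main2} follows from \eqref{gdec}.

By \eqref{Y} and \eqref{h}, the map $t\mapsto Y(t)\in L^\infty$ is uniformly continuous and lies in $L^4$ in time. So $|Y|_\infty\to0$. If $\kappa>0$, then $\theta g^2\to0$ and $\omega\to1$. If $\kappa=0$, then $\omega=\alpha^2/\beta$, and $\beta$ converges in $H^{10}$ by \eqref{src} and \eqref{h}. \qed

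\section{Growth of the Magnetic Field}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $t_1\ge t_0$. The vector field $B_s\cdot\nabla$ commutes with $\nabla$ and with $\p_t+X_2\nabla_1$. Applying it to the perturbation equations \eqref{pert} gives a homogeneous linear system for $B_s\cdot\nabla(v,b)$. Its $L^2$ energy estimate shows that $\|B_s\cdot\nabla v\|_{L^2}\le C(t_1)\sigma\eps$ on $[t_{in},t_1]$. Since $\eps\le\sigma$, the same bound holds for $B\cdot\nabla V_2$.

For $t\ge t_1$ we have $\|B\cdot\nabla V_2\|\lesssim\eps t^{-2}$ and $\|\nabla b_2\|\lesssim\eps t$, with constants independent of $t_1$. Integrating \eqref{b2} gives
\[
\|b_2(t)\|_{L^2(dX)}^2\ge\eps^2\big(c_0^2-C(t_1)\sigma-Ct_1^{-1}-C\kappa t^3\big).
\]
Choose $t_1$ large, and then $\sigma$ and $c$ small. Then $\|b_2(t)\|\gtrsim c_0\eps$ for $t_1\le t\le c\kappa^{-1/3}$.

By \eqref{id}, $t\|\nabla_1f\|\lesssim\|\nabla_2f\|+\|f\|_1$. We apply this to $f=b_2$, together with Poincar\'e's inequality, and then to $f=b_1$. If $t_1$ is large, we obtain
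\[
\|\nabla_1b_1\|=\|\nabla_2b_2\|\gtrsim c_0\eps t,\qquad\|\nabla_2b_1\|\gtrsim c_0\eps t^2 .
\]
Moreover, $\|\nabla_1b_1\|^2\lesssim\|b_1^\circ\|\|\nabla_1^2b_1\|\lesssim\eps t\|b_1^\circ\|$. This proves both lower bounds.

Finally let $\kappa=0$. In the coordinates $(x,X_2)$ we have $D=\p_t+V_2\p_{X_2}$. So in these coordinates $\|\p_tb_2\|_{L^2}\lesssim\eps t^{-2}$, and $b_2$ converges in $L^2$ to some $b_\infty\ne0$. Therefore
\[
\beta_\infty-\alpha^2=\frac1{2\pi}\int_\T\frac{\alpha\,b_\infty^2}{\alpha+b_\infty}\,dx
\]
does not vanish identically.
\end{proof}

\appendix

\section{Properties of the Weights}\label{app:w}

Let $t\ge1$, and let $\Lambda=(k^2+(\eta-kt)^2)^{1/2}$ be the modulus of the symbol of $\nabla_t$. Then
\begin{equation}\label{A1}
\lambda\le\Omega\lesssim t\lambda,\qquad\Lambda\lesssim\Omega,\qquad\mu\le\frac\lambda{t(1+|k|)},\qquad|k|\lesssim\mu\Lambda .
\end{equation}
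Only the last bound needs comment. Let $k\ne0$. If $|\eta|\le t|k|/2$, then $\Lambda\gtrsim\Omega$ and $\mu\Lambda\gtrsim\lambda$. Otherwise $\mu\gtrsim1$, and we use $\Lambda\ge|k|$.

Consider a bilinear Fourier multiplier $\mathcal T(f,g)$, where $f$ has frequency $\xi_1$ and $g$ has frequency $\xi_2$. We say that it is of \emph{type} $(i,j)$ if its symbol is bounded by $C\lambda(\xi_1)^i\lambda(\xi_2)$ for $|\xi_1|\ge|\xi_2|$, and by $C\lambda(\xi_1)\lambda(\xi_2)^j$ for $|\xi_1|\le|\xi_2|$. For example:
\begin{itemize}
\item $\lambda^j(fg)$ is of type $(j,j)$.
\item $\p^af\,\p^{a'}g$ with $|a|+|a'|=N$ and $|a|\ge1$ is of type $(N,N-1)$. Hence so is $[\p^a,f]g$ for $|a|=N$.
\item $\p^af\,\p^{a'}g$ with $|a|+|a'|=N+1$ and $|a|,|a'|\ge1$ is of type $(N,N)$.
\end{itemize}

\begin{lemma}\label{lem:prod}
If $\mathcal T$ is of type $(i,j)$ with $i,j\ge5$, then, uniformly in $t\ge1$,
\begin{gather}
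\|\mathcal T(f,g)\|\lesssim\|f\|_i\|g\|_3+\|f\|_3\|g\|_j,\label{A2}\\
\|\mu\mathcal T(f,g)\|\lesssim\|\mu f\|_i\|g\|_5+\|f\|_5\|\mu g\|_j,\label{A3}\\
\|\mu^{-1}\mathcal T(f,g)\|\lesssim\|f\|_i\|\mu^{-1}g\|_j,\qquad\|\Omega^{-1}\mathcal T(f,g)\|\lesssim\|f\|_i\|\Omega^{-1}g\|_j,\label{A4}\\
\|\mu(fg)\|\lesssim\|f\|_4\|\mu g\| .\label{A5}
\end{gather}
If $F$ is analytic near $0$ with $F(0)=0$ and $\|\gamma\|_N$ is small, then $\|\mu F(\gamma)\|_N\lesssim\|\mu\gamma\|_N$.
\end{lemma}

\begin{proof}
We use Young's convolution inequality and $\|\hat f\|_{L^1}\lesssim\|f\|_2$. This gives \eqref{A2} at once. The triangle inequality shows that
\[
\Omega^{\pm1}(\xi+\xi')\lesssim\Omega^{\pm1}(\xi)\lambda(\xi'),\qquad\mu^{\pm1}(\xi+\xi')\lesssim\mu^{\pm1}(\xi)\lambda(\xi')^2 .
\]
Placing the weight on the factor of higher frequency proves \eqref{A3}, and also \eqref{A4} in the region $|\xi_1|\le|\xi_2|$. Placing it on $g$ proves \eqref{A5}. For \eqref{A4} in the region $|\xi_1|\ge|\xi_2|$, use
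\[
\mu^{-1}(\xi_1+\xi_2)\lesssim t\le(\lambda\mu^{-1})(\xi_2),\qquad\Omega^{-1}(\xi_1+\xi_2)\le t^{-1}\lesssim(\lambda\Omega^{-1})(\xi_2).
\]
The last statement follows by applying \eqref{A3} to the power series of $F$.
\end{proof}

We also use the standard inclusion $H^i\cdot H^j\subset H^l$ for $0\le l\le\min(i,j)$ and $i+j\ge l+2$.

\section{Local Wellposedness}\label{app:loc}

The perturbation solves
\begin{equation}\label{pert}
\begin{split}
(\p_t+X_2\nabla_1)v+v_2e_1+\nabla\Pi&=\nu\Delta v+B_s\cdot\nabla b+b\cdot\nabla b-v\cdot\nabla v,\\
(\p_t+X_2\nabla_1)b-b_2e_1&=\kappa\Delta b+B_s\cdot\nabla v+b\cdot\nabla v-v\cdot\nabla b,
\end{split}
\end{equation}
with $\dive v=\dive b=0$, and $D\phi=\kappa\Delta\phi+\alpha(v_1-tv_2)$. The operator $X_2\nabla_1$ is skew-adjoint, and its commutator with $\nabla$ is of first order with constant coefficients. The terms with $B_s$ cancel in the energy identity. The usual commutator estimates therefore give, for $j\ge N$ and uniformly in $\kappa\ge0$,
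\[
\ddt\|(v,b)\|_{H^j}^2\le C_j\big(1+\|(v,b)\|_{H^N}\big)\|(v,b)\|_{H^j}^2 .
\]
In the frame $(X_1-tX_2,X_2)$ the linear part has coefficients depending only on $t$. The standard Friedrichs approximation thus yields a unique solution in $C_tH^N$. It depends continuously on the data, keeps any higher regularity, and continues as long as its $H^N$ norm is bounded. It is therefore enough to prove the a priori estimates for smooth data.

On any fixed interval $[t_{in},t_0]$, small data give $\|v\|_{H^N}+\|\phi\|_{H^{N+1}}\le C(t_0)\eps$. The map $X\mapsto(x,y)$ differs from a shear by a small $H^{N+1}$ function, and $\alpha tw=v-\frac\phi{\alpha t}e_1$. Hence $E+M^2\le C(t_0)\eps^2$ at time $t_0$.

Conversely, suppose that $E\le\eps_1^2$ on a bounded time interval. By \eqref{ops}, $b$ is then bounded in $H^N(dX)$ and $\nabla v$ in $H^{N-1}(dX)$. The $L^2$ energy identity for \eqref{pert} bounds $\|v\|_{L^2}$. So the solution extends beyond that interval.

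\end{document}
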